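# A short proof of the completeness of the Bethe ansatz for the $sl_2$ Gaudin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** For generic parameters, the critical points of the $sl_2$ master function are nondegenerate, the number of their orbits is the dimension of the space of singular vectors, and the Bethe vectors form a basis of that space. We give a short, self-contained proof of this theorem of Scherbak and Varchenko. The upper bound on the number of orbits has been the difficult part. We obtain it from one observation: each factor of a Bethe vector is conjugate to the lowering operator $f$, so a Bethe vector cannot vanish.

## 1. Introduction

### The theorem

Let $m=(m_1,\dots,m_n)$ be nonnegative integers with sum $|m|$, and let $k$ be an integer with $0\le 2k\le |m|$. Let $Z\subset\mathbb C^n$ be the set of points with distinct coordinates. Given $z\in Z$, call $t\in\mathbb C^k$ *admissible* if the $t_i$ are distinct and differ from all the $z_l$. On admissible points, the *master function* is
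$$
\Phi(t)=\prod_{i=1}^k\prod_{l=1}^n(t_i-z_l)^{-m_l}\prod_{i<j}(t_i-t_j)^2 .
$$
Put
$$
W(x)=\prod_l(x-z_l)^{m_l},\qquad a(x)=\frac{W'(x)}{W(x)}=\sum_l\frac{m_l}{x-z_l},\qquad b_i(t)=a(t_i)-\sum_{j\ne i}\frac{2}{t_i-t_j}.
$$
Then $\partial\Phi/\partial t_i=-b_i\Phi$. So the critical points are the admissible solutions of $b_1=\dots=b_k=0$. A critical point is nondegenerate exactly when the matrix $(\partial b_i/\partial t_j)$ is invertible there. The group $S_k$ permutes the critical points freely. For $k=0$, the empty tuple counts as one nondegenerate critical point.

Let $e,f,h$ be the standard basis of $sl_2$, and let $L_p$ be the irreducible module of highest weight $p$. Put
$$
L=L_{m_1}\otimes\dots\otimes L_{m_n},\qquad \mathrm{Sing}_k=\{w\in L:\ ew=0,\ hw=(|m|-2k)w\}.
$$
The number $d=d(m,k)=\dim \mathrm{Sing}_k$ is the multiplicity of $L_{|m|-2k}$ in $L$. Write $e_l,f_l,h_l$ for the action on the $l$-th factor, so that $f=\sum_l f_l$ on $L$. The *Gaudin Hamiltonians* are
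$$
H_l=\sum_{r\ne l}\frac{\Omega_{lr}}{z_l-z_r},\qquad \Omega_{lr}=e_lf_r+f_le_r+\tfrac12h_lh_r .
$$
Let $v\in L$ be the tensor product of highest weight vectors. For admissible $t$, put
$$
w(t)=f(t_1)\cdots f(t_k)\,v,\qquad\text{where}\quad f(x)=\sum_l\frac{f_l}{x-z_l}.
$$
The factors commute, so $w(t)$ depends only on the orbit of $t$. Expanding the product gives the vector $\sum_J A_J(t,z)f^Jv$ of [Sch, §2.7]. When $t$ is critical, $w(t)$ is called a *Bethe vector*.

**Theorem.**

**(a)** *For every $z\in Z$, the Bethe vectors of the distinct critical orbits lie in $\mathrm{Sing}_k$ and are linearly independent joint eigenvectors of $H_1,\dots,H_n$. In particular, there are at most $d$ critical orbits.*

**(b)** *For $z$ outside a proper algebraic subset of $Z$, all critical points are nondegenerate, they form exactly $d$ orbits, and the Bethe vectors form a basis of $\mathrm{Sing}_k$.*

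Part (b) is the main theorem of [Sch], namely Theorem 4 there and the basis statement that follows it.

### Previous proofs

Reshetikhin and Varchenko [RV] constructed $d$ orbits of nondegenerate critical points when the $z_l$ are far apart. They also showed that the Bethe vectors span $\mathrm{Sing}_k$ for generic $z$.

Scherbak and Varchenko [ScV] proved the matching upper bound, and hence (b). They deform the exponents $m_l$ and use blow-ups to count the critical points lost in the limit.

Scherbak [Sch] replaced that count by Schubert calculus. She converts critical orbits into planes of polynomials, places these in an intersection of Schubert varieties, and identifies the intersection number with $d$. Her upper bound combined with the construction of [RV] is the simplest earlier proof that I know. The count of rational functions with prescribed real critical points in [EGSV] also takes its upper bound from Schubert calculus.

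Part (a) is known too. At a *nondegenerate* critical point, $w(t)\neq0$ follows from the formula equating its Shapovalov norm with the Hessian of $\log\Phi$; see [MV, V]. For arbitrary critical points, Mukhin, Tarasov and Varchenko [MTV] proved nonvanishing and linear independence, for all $gl_N$. Their proof uses the norm formula, Grothendieck residues, and a local isomorphism between the critical scheme and an intersection of Schubert cells.

### What is new

The contribution is the proof. Its new step is Lemma 1, which shows in a few lines that $w(t)\ne0$ for *every* admissible $t$, critical or not. The upper bound then follows from the independence of eigenvectors with distinct eigenvalues. No intersection theory, blow-up, norm formula or hypergeometric integral is needed.

The fact behind Lemma 1 is familiar in commutative algebra as the Lefschetz property of $\mathbb C[x_1,\dots,x_n]/(x_l^{m_l+1})$, due to Stanley [St] and Watanabe [Wa]. I have not seen it applied to Bethe vectors.

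The other steps are known arguments, which I prove in full. Lemma 2 is the Bethe ansatz computation going back to Gaudin [G]. Lemmas 3 and 4 use the Heine–Stieltjes equation [Sz, Ch. 6]. Lemma 5 is the construction of [RV], arranged as an induction.

Beyond calculus and linear algebra, the proof uses only the finite-dimensional representation theory of $sl_2$, the implicit function theorem, and Chevalley's theorem that the image of a variety under a morphism is constructible.

We will use one elementary identity several times. For admissible $t$, let $F_t(x)=\prod_i(x-t_i)$. Since $F_t''(t_i)/F_t'(t_i)=\sum_{j\ne i}2/(t_i-t_j)$, we have
$$
(F_t''-aF_t')(t_i)=-F_t'(t_i)\,b_i(t). \tag{1}
$$

## 2. The upper bound

Fix any $z\in Z$.

**Lemma 1.** *For every admissible $t$, we have $w(t)\ne0$.*

*Proof.* The vectors $f_1^{j_1}\cdots f_n^{j_n}v$ with $0\le j_l\le m_l$ form a basis of $L$. For $x\notin\{z_1,\dots,z_n\}$, let $T$ be the invertible diagonal operator that multiplies each such vector by $\prod_l(x-z_l)^{-j_l}$. It preserves weights, and $Tf_lT^{-1}=f_l/(x-z_l)$. Hence
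$$
f(x)=TfT^{-1}.
$$
In a finite-dimensional $sl_2$-module, $f$ is injective on every weight space of positive weight. The same is therefore true of $f(x)$. The $k$ factors in $w(t)$ are applied successively to vectors of weights $|m|,\ |m|-2,\ \dots,\ |m|-2k+2$, all of which are positive. ∎

For admissible $t$, put
$$
c_l(t)=\sum_i\frac{m_l}{t_i-z_l},\qquad \mu_l=\sum_{r\ne l}\frac{m_lm_r}{2(z_l-z_r)} .
$$

**Lemma 2.** *If $t$ is critical, then $w(t)\in\mathrm{Sing}_k$ and $H_lw(t)=(\mu_l+c_l(t))\,w(t)$.*

*Proof.* The vector $w=w(t)$ has weight $|m|-2k$. Let $w_i$ be the same product with the factor $f(t_i)$ omitted. Suppose $X$ is an operator whose double commutators $[[X,f(x)],f(y)]$ commute with all the $f_l$. Moving $X$ to the right gives
$$
Xw=\Big(\prod_r f(t_r)\Big)Xv+\sum_i\Big(\prod_{r\ne i}f(t_r)\Big)[X,f(t_i)]v+\sum_{i<j}\Big(\prod_{r\ne i,j}f(t_r)\Big)[[X,f(t_i)],f(t_j)]v. \tag{2}
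$$

Put $h(x)=\sum_l h_l/(x-z_l)$. Then $ev=0$, $\ h(x)v=a(x)v$, and
$$
[e,f(x)]=h(x),\qquad [h(x),f(y)]=\frac{2\,(f(x)-f(y))}{x-y}.
$$
So (2) with $X=e$ gives
$$
ew=\sum_i a(t_i)w_i+\sum_{i<j}\frac{2(w_j-w_i)}{t_i-t_j}=\sum_i b_i(t)\,w_i=0.
$$

Next, $H_lv=\mu_lv$, and $[\Omega_{lr},f_l]=-[\Omega_{lr},f_r]=f_rh_l-f_lh_r$. Hence
$$
[H_l,f(x)]=\sum_{r\ne l}\frac{f_rh_l-f_lh_r}{(x-z_l)(x-z_r)}=\frac{f(x)h_l-f_l\,h(x)}{x-z_l}.
$$
Commuting once more,
$$
[[H_l,f(x)],f(y)]=\frac{-2f_l}{x-z_l}\left(\frac{f(x)}{y-z_l}+\frac{f(x)-f(y)}{x-y}\right)=\frac{2f_l}{x-y}\left(\frac{f(y)}{x-z_l}-\frac{f(x)}{y-z_l}\right).
$$
So (2) with $X=H_l$ gives
$$
\begin{aligned}
H_lw&=\mu_lw+\sum_i\frac{m_lw-a(t_i)f_lw_i}{t_i-z_l}+\sum_i\sum_{j\ne i}\frac{2}{t_i-t_j}\,\frac{f_lw_i}{t_i-z_l}\\
&=(\mu_l+c_l(t))\,w-\sum_i\frac{b_i(t)}{t_i-z_l}\,f_lw_i .
\end{aligned}
$$
The last sum vanishes because $t$ is critical. ∎

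**Lemma 3.** *The numbers $c_1(t),\dots,c_n(t)$ determine the orbit of a critical point $t$.*

*Proof.* Let $F=F_t$. The rational function $(F''-aF')/F$ vanishes at infinity, and by (1) it has no pole at any $t_i$. At $z_l$ it has at most a simple pole, with residue $-m_lF'(z_l)/F(z_l)=c_l(t)$. Therefore
$$
F''-aF'=\Big(\sum_l\frac{c_l(t)}{x-z_l}\Big)F .
$$
If a critical point $s$ has the same numbers $c_l$, then $G=F_s$ satisfies the same equation. The polynomial $U=FG'-F'G$ then satisfies $U'=aU$, so it is a constant multiple of $W$. But $\deg U<2k\le\deg W$, so $U=0$. Since $F$ and $G$ are monic, $F=G$. ∎

**Proof of part (a).** By Lemmas 1 and 2, the Bethe vectors are nonzero joint eigenvectors lying in $\mathrm{Sing}_k$. By Lemma 3, distinct orbits have distinct tuples of eigenvalues. Hence their Bethe vectors are linearly independent. ∎

## 3. The lower bound

**Lemma 4.** *Let $m=(p,q)$, $z=(0,1)$ and $0\le k\le\min(p,q)$. Then $\Phi$ has a nondegenerate critical point.*

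*Proof.* Consider the operator $D=x(x-1)(\partial^2-a\,\partial)$, where $\partial=d/dx$ and $a=p/x+q/(x-1)$. We have
$$
Dx^r=\lambda_rx^r+r(p+1-r)x^{r-1},\qquad \lambda_r=r(r-1-p-q),
$$
and $\lambda_0>\lambda_1>\dots>\lambda_k$. Thus $E=D-\lambda_k$ maps polynomials of degree $\le k$ to polynomials of degree $<k$, and it is invertible on the latter space. So there is a monic polynomial $F=\sum_r\alpha_rx^r$ of degree $k$ with $EF=0$. Its coefficients satisfy
$$
(\lambda_k-\lambda_{r-1})\,\alpha_{r-1}=r(p+1-r)\,\alpha_r\qquad(1\le r\le k).
$$
Since $k\le p$, this gives $F(0)\ne0$. The symmetry $x\mapsto1-x$, $p\leftrightarrow q$ gives $F(1)\ne0$. A nonzero solution of a second-order linear equation has no multiple root at a nonsingular point. Hence $F=F_u$ for an admissible $u$.

By (1), every admissible $t$ satisfies
$$
(EF_t)(t_i)=-t_i(t_i-1)F_t'(t_i)\,b_i(t). \tag{3}
$$
In particular, $u$ is critical.

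Let $\xi$ lie in the kernel of $(\partial b_i/\partial t_j)(u)$. The derivative of $F_t$ at $t=u$ in the direction $\xi$ is
$$
G=-\sum_i\xi_i\,\frac{F}{x-u_i}.
$$
Differentiating (3) in this direction, and using $EF=0$ and $b_i(u)=0$, gives $(EG)(u_i)=0$ for all $i$. Both $G$ and $EG$ have degree $<k$. Hence $EG=0$, and so $G=0$. Finally $G(u_i)=-\xi_iF'(u_i)$, so $\xi=0$. ∎

**Lemma 5.** *For every $m$ there is a point $z\in Z$ such that, for all $k$ with $0\le 2k\le|m|$, there are at least $d(m,k)$ orbits of nondegenerate critical points.*

*Proof.* We use induction on $n$. For $n=1$, we have $d(m,0)=1$ and $d(m,k)=0$ for $k>0$, so any $z$ works.

Suppose $z$ works for $m$. Add a weight $q$ at the point $z_{n+1}=1/\varepsilon$. The Clebsch–Gordan rule $L_p\otimes L_q=\bigoplus_{j=0}^{\min(p,q)}L_{p+q-2j}$ gives
$$
d((m,q),k)=\sum_{\substack{r+j=k,\ \ r\ge0\\ 0\le j\le\min(|m|-2r,\;q)}} d(m,r). \tag{4}
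$$
Fix a pair $(r,j)$ occurring in this sum, and substitute
$$
t=(s_1,\dots,s_r,\ u_1/\varepsilon,\dots,u_j/\varepsilon).
$$
After the last $j$ equations are divided by $\varepsilon$, the critical point equations become
$$
\sum_{l=1}^n\frac{m_l}{s_i-z_l}-\sum_{i'\ne i}\frac2{s_i-s_{i'}}+\varepsilon\Big(\frac{q}{\varepsilon s_i-1}-\sum_{\beta=1}^j\frac{2}{\varepsilon s_i-u_\beta}\Big)=0\qquad(1\le i\le r),
$$
$$
\sum_{l=1}^n\frac{m_l}{u_\beta-\varepsilon z_l}-\sum_{i=1}^r\frac2{u_\beta-\varepsilon s_i}+\frac q{u_\beta-1}-\sum_{\beta'\ne\beta}\frac2{u_\beta-u_{\beta'}}=0\qquad(1\le \beta\le j).
$$
At $\varepsilon=0$ the system splits. The equations for $s$ are those for the weights $m$ at $z$. The equations for $u$ are those for the weights $(|m|-2r,\,q)$ at $(0,1)$.

By induction, we can choose nondegenerate solutions $s^0$ of the first system in $d(m,r)$ different orbits. Lemma 4 gives a nondegenerate solution $u^0$ of the second. The full system is holomorphic near $(s^0,u^0,0)$, and its Jacobian in $(s,u)$ is invertible there. By the implicit function theorem, each pair $(s^0,u^0)$ gives a nondegenerate critical point $t(\varepsilon)$ for all small $\varepsilon\ne0$.

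As $\varepsilon\to0$, exactly $r$ coordinates of $t(\varepsilon)$ stay bounded, and they tend to $s^0$. So different choices of $(r,s^0)$ give different orbits for small $\varepsilon$. By (4), there are $d((m,q),k)$ choices. There are finitely many values of $k$, so one small $\varepsilon$ works for all of them. ∎

**Proof of part (b).** Let $Y\subset Z$ be the set of $z$ for which $\Phi$ has at least $d\cdot k!$ nondegenerate critical points. It is nonempty by Lemma 5, and it is open in the usual topology by the implicit function theorem. It is also constructible, being the projection of the variety that parametrizes a point $z$ together with $d\cdot k!$ distinct nondegenerate critical points. A constructible subset of $\mathbb C^n$ with nonempty interior contains a nonempty Zariski open set.

For $z\in Y$, there are at least $d$ nondegenerate orbits. By (a), there are at most $d$ orbits in all. Hence there are exactly $d$ orbits, all nondegenerate, and their $d$ independent Bethe vectors form a basis of $\mathrm{Sing}_k$. ∎

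This completes the proof of the Theorem.

## 4. A consequence: the bound for the Wronski map

In [Sch], the Theorem is deduced from a bound on the fibres of the Wronski map. We can now reverse that implication.

Assume all $m_l>0$. A *plane of order $k$* is a two-dimensional space of polynomials with a basis $F,G$, where $F$ is monic and $k=\deg F<\deg G$. Its Wronskian is $FG'-F'G$, taken up to a scalar. If the Wronskian is $W$, then $\deg G=N:=|m|+1-k$. The plane is *base-point free* if $F$ and $G$ are coprime. It is *nondegenerate* if, in addition, $F$ has simple roots.

**Corollary.** *For every $z\in Z$, at most $d$ base-point-free planes of order $k$ have Wronskian $W$. For generic $z$ there are exactly $d$, and all of them are nondegenerate.*

*Proof.* First, nondegenerate planes correspond bijectively to critical orbits. For admissible $t$, the residue of $W/F_t^2$ at $t_i$ is $W(t_i)b_i(t)/F_t'(t_i)^2$. So $t$ is critical if and only if $W/F_t^2$ has a rational primitive. Such a primitive has the form $G/F_t$, where $G$ has degree $N$, is coprime to $F_t$, and is unique up to adding a scalar multiple of $F_t$. This gives a nondegenerate plane with Wronskian $W$.

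Conversely, scale the basis of a nondegenerate plane so that $FG'-F'G=W$. At each root of $F$ we have $W=-F'G\ne0$, so the roots form an admissible point. This point is critical because $W/F^2=(G/F)'$.

Now take any finite set of base-point-free planes of order $k$ with Wronskian $W$. Choose $x_0\notin\{z_1,\dots,z_n\}$ such that, for each plane, $(G/F)(x_0)$ is finite and is not a critical value of $G/F$. The member of each plane that vanishes at $x_0$ then has $N$ simple roots. The substitution $Q(x)\mapsto y^NQ(x_0+1/y)$ therefore turns the planes into distinct nondegenerate planes of order $N-1$, with Wronskian
$$
y^{|m|-2k}\prod_l\Big(y-\frac1{z_l-x_0}\Big)^{m_l}.
$$
This polynomial has degree $2(N-1)$. By part (a), the number of planes is at most the multiplicity of $L_0$ in $L\otimes L_{|m|-2k}$, which is $d$. For generic $z$, part (b) supplies $d$ nondegenerate planes, so there are no other base-point-free ones. ∎

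By Pieri's rule [F, §9.4], $d$ equals the intersection number $\sigma_{m_1}\cdots\sigma_{m_n}\sigma_{|m|-2k}$ on the Grassmannian of planes in $\mathbb C^{N+1}$. Thus we recover Theorem 6 and Corollary 3 of [Sch].

Those two statements must be read as statements about base-point-free planes. For $W=x^2(x-1)^2$ and $k=1$ we have $d=1$, yet both $\langle x,\ x(x-1)^3\rangle$ and $\langle x-1,\ (x-1)x^3\rangle$ have Wronskian $W$.

The extension to $sl_p$ sketched in the closing comments of [Sch] is a separate statement and is not treated here.
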